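\documentclass[twocolumn,aps,prd,amsmath,amssymb]{revtex4-1}
\newcommand{\p}{\partial}
\begin{document}

\title{Uniqueness of Scaling Solutions for Fundamental Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theory with fundamental scale invariance has free parameters only if the scaling solutions of its flow equation form continuous families. We settle this question for several classes of truncated scalar--gravity flows that include the scalar fluctuations. For the exponential parametrization of the metric, the scaling equation alone forces the potential to be flat. This holds for general cutoffs and for every kinetial whose field-dependent anomalous dimension is non-negative and bounded by a constant below two. For a constant kinetial there is exactly one scaling solution with a stable potential and an asymptotically vanishing cosmological constant. For the linear parametrization we show that candidate solutions with positive vacuum energy and a convex decreasing Newton coupling are singular, whatever the non-minimal coupling. Finally, slowly varying families near a constant solution are excluded for any finite number of coupling functions, unless a critical exponent is an even multiple of the dimension of the scalar field.
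\end{abstract}

\maketitle

Fundamental scale invariance, as proposed by Wetterich\,\cite{FSI}, identifies a quantum field theory with a scaling solution of the functional flow equation\,\cite{FE}. Two consequences are drawn in ref.\,\cite{FSI}. The relevant parameters of asymptotic safety are absent, which should leave few or no free parameters. In addition, the scalar potential tends to a constant while the Planck mass grows with a scalar field $\chi$, so that the cosmological constant vanishes asymptotically. Both consequences depend on the set of all scaling solutions, which is not determined there. What is known about this set can be summarized in three points.

(1) Candidate solutions for dilaton quantum gravity have been obtained from expansions and numerical integration\,\cite{DG1,DG2,ESPA}. The constant potential enters as a boundary condition at large field. Ref.\,\cite{ESPA} finds a family of candidates labeled by the non-minimal coupling $\xi$, and leaves their existence to a more accurate treatment. The recent computation of ref.\,\cite{MWY} includes the flow of the kinetial. It again finds a one-parameter family of local solutions and does not exclude a continuous family of global ones.

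(2) Percacci and Vacca have derived flow equations for the exponential parametrization of the metric and found solutions in closed form\,\cite{PV}. One of them has a flat potential and a growing Planck mass. Similar solutions exist for several scalars and for proper-time flows\,\cite{LPV,BGV,BG}. They follow from an ansatz. To our knowledge there is no proof that other solutions of this kind are absent.

(3) Ref.\,\cite{Fermi} argues that analyticity at $\chi=0$ removes the integration constants of a scaling solution. The argument uses scaling equations of first order, whose solutions contain non-integer powers of $\chi^2$. The scalar loop makes the equations second order, however. There is then an analytic local solution for every nearby choice of the couplings at $\chi=0$, and a restriction can only come from a global argument.

In this note we supply such global arguments. Statements I--III concern the equations of ref.\,\cite{PV}, extended to a general kinetial and cutoff. They derive the flat potential without a boundary condition at large field, and show that the solution with an asymptotically vanishing cosmological constant is unique. Statements IV and V exclude continuous families for the linear parametrization and for general systems of coupling functions. Once the truncated equations are given, no further approximation is made.

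\section*{Scaling equations}

We start from the effective action
\begin{equation}
\Gamma=\int_x\sqrt g\left\{-\frac F2R+U+\frac K2\,\p^\mu\chi\,\p_\mu\chi\right\},
\end{equation}
where $F$, $U$ and the kinetial $K$ are even functions of $\chi$. The loop factor is absorbed in the variables
\begin{equation}
x=\sqrt{32\pi^2}\,\frac{\chi}{k},\quad
u=\frac{32\pi^2U}{k^4},\quad
w=\frac{16\pi^2F}{k^2}.
\end{equation}
For a scaling solution $u$, $w$ and $K$ depend only on $x$. Primes denote derivatives with respect to the argument. The cosmological constant in Planck units is
\begin{equation}
\lambda=\frac{U}{F^2}=\frac{8\pi^2u}{w^2}.
\end{equation}

For the exponential parametrization in the physical gauge, the second variation of $\Gamma$ is diagonalized in eq.\,(III.44) of ref.\,\cite{PV}. At constant $\chi$ a general kinetial only multiplies the scalar Laplacian. The inverse scalar propagator is then $h(-D^2+k^2m-GR)$, with
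\begin{equation}
h=K+\frac{3w'^2}{w},\quad m=\frac{u''}{h},\quad
G=\frac1h\left(w''+\frac{w'^2}{w}\right).
\label{eq:h}
\end{equation}
The ratio $h/F$ is the kinetial in the Einstein frame in Planck units, and stability requires $h>0$. All other modes depend on $\chi$ at most through an overall factor.

The cutoff replaces $-D^2$ by $-D^2+R_k(-D^2)$. As in the main part of ref.\,\cite{PV}, the derivative $\p_t=k\p_k$ inside the trace acts only on $R_k$. The first two terms of the heat kernel expansion give the scaling equations
\begin{align}
4u-xu'&=c_U+\ell(m),\label{eq:u}\\
2w-xw'&=c_M-\tfrac13\bar\ell(m)-d(m)\,G.\label{eq:w}
\end{align}
Here $d=-\ell'$, and the threshold functions are
\begin{align}
\ell(m)&=\frac1{k^4}\int_0^\infty\!\frac{\mathrm dq^2\,q^2\,\p_tR_k}{q^2+R_k+k^2m},\nonumber\\
\bar\ell(m)&=\frac1{2k^2}\int_0^\infty\!\frac{\mathrm dq^2\,\p_tR_k}{q^2+R_k+k^2m}.
\end{align}
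They are defined for $m>m_p$, where $m_p<0$ marks the pole of the regularized propagator. We admit any cutoff with $\p_tR_k\ge0$ and finite integrals. Then $\ell$, $\bar\ell$ and $d$ are smooth, positive and decreasing, and $\ell''>0$.

The constants $c_U$ and $c_M$ collect the other modes and any free massless matter. For the metric and one scalar the Litim cutoff\,\cite{Litim} gives
\begin{equation}
\ell=\bar\ell=\frac1{1+m},\quad c_U=2,\quad c_M=\frac{15}4.
\label{eq:litim}
\end{equation}
For $K=1$ this reproduces eqs.\,(III.48) and (III.49) of ref.\,\cite{PV}. We will need the two constants
\begin{equation}
u_*=\frac{c_U+\ell(0)}4,\qquad
\gamma=\frac{c_M-\bar\ell(0)/3}{d(0)}.
\end{equation}
Their values for eq.\,\eqref{eq:litim} are $u_*=3/4$ and $\gamma=41/12$.

A solution is called \emph{regular} if $u$ and $w$ are even and twice continuously differentiable for all real $x$, the kinetial is continuously differentiable, and $w>0$, $h>0$, $m>m_p$. In particular $u'(0)=w'(0)=0$. A kink at $x=0$ would put a delta function into the inverse propagator. It suffices to consider $x\ge0$. The letter $C$ stands for positive constants that may change from line to line.

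Since $\ell'<0$, eq.\,\eqref{eq:u} can be solved for $m$. Hence $m$ is continuously differentiable, and for given $h$ the potential is fixed by $u$ and $u'$ at one point. The flat potential $u\equiv u_*$ is a solution for every $h$.

\section*{Flat potential}

The field-dependent anomalous dimension of the physical scalar is
\begin{equation}
\eta(x)=-\p_t\ln h\big|_\chi=\frac{xh'}{h}.
\end{equation}
It contains both the running of $K$ and the mixing with the metric.

\medskip
\noindent\textbf{I.} \emph{If $0\le\eta(x)\le\eta_0$ for some constant $\eta_0<2$, the only regular solution of eq.\,\eqref{eq:u} is $u\equiv u_*$.}
\medskip

Nothing is assumed about the potential at large field. The equations for $w$ and $K$ are not used, so the statement applies whatever the flow of the kinetial is. For constant $h$ it reduces to the familiar triviality of the four-dimensional local potential approximation\,\cite{HH,Felder}. An argument for flat space and a constant anomalous dimension is given in ref.\,\cite{Rosten}. With gravity $h$ is an unknown function, and we need a proof that uses only the bounds on $\eta$.

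If $m(0)=0$, the initial values are those of the flat solution. We therefore assume $m(0)\ne0$ and derive a contradiction. Define
\begin{gather}
N=\frac{\mathrm d\ell(m)}{\mathrm dx}=-d\,m'=3u'-Y,\qquad Y=xhm,\nonumber\\
b=\frac{x^2h}{d},\qquad H=2Y+(b-1)N .
\end{gather}
The last expression for $N$ is the derivative of eq.\,\eqref{eq:u}. Direct differentiation gives
\begin{align}
xY'&=(1+\eta)Y-bN,\nonumber\\
xN'&=(2-\eta)Y+bN,\label{eq:basic}\\
xb'&=(2+\eta)b-xb\,\ell''N/d^2.\nonumber
\end{align}
Eliminating $Y$ in favor of $H$, we obtain
\begin{align}
xN'&=\Big(1-\frac\eta2\Big)H+\Big(1-\frac\eta2+\frac{\eta b}2\Big)N,\label{eq:N}\\
xH'&=\Big[\frac{3\eta}2+\Big(1-\frac\eta2\Big)b\Big]H\nonumber\\
&\quad+\frac\eta2\big[(b-1)^2+2\big]N-\frac{xb\,\ell''}{d^2}N^2.\label{eq:H}
\end{align}
No derivative of $\eta$ appears, and the second line of eq.\,\eqref{eq:H} is negative whenever $N<0$.

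We first show that $N$ and $H$ are both negative at some $x_1>0$. For small $x$ one has $N=2h(0)m(0)x+o(x)$. If $m(0)<0$, then $N<0$ for small $x>0$. Eq.\,\eqref{eq:H}, divided by $x$, is then a linear equation for $H$ with a bounded coefficient and a negative source. Since $H(0)=0$, also $H<0$ for small $x>0$.

If $m(0)>0$, then $N$ is initially positive. By eq.\,\eqref{eq:basic} it increases as long as $m\ge0$. Thus $\ell(m)$ grows at least linearly, and $m$ turns negative while $N$ is still positive. Suppose that $N$ remains positive for all $x$. Then $m$ decreases to a limit $m_\infty\in[m_p,0)$. The bounds on $\eta$ imply
\begin{equation}
\frac{xh(x)}{1+\eta_0}\le\int_0^xh\le xh(x).
\end{equation}
With $u'=\int_0^xhm$ we find for $x\to\infty$
\begin{equation}
\frac{N}{xh}\le m_\infty\,\frac{2-\eta_0}{1+\eta_0}+o(1)<0,
\end{equation}
which is a contradiction. Hence $N$ has a first zero. There $m<0$, so that $H=2Y<0$ and $N'<0$. Both functions are negative just beyond this zero.

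They remain negative for all $x>x_1$. Indeed, as long as both are negative, eq.\,\eqref{eq:H} gives
\begin{equation}
xH'\le(1-\eta_0/2)\,bH,
\label{eq:growth}
\end{equation}
so that $H$ decreases. At a zero of $N$ eq.\,\eqref{eq:N} would give $N'<0$, so $N$ cannot reach zero from below.

For $x\ge x_1$ the mass term $m$ therefore increases and $d$ decreases. With $h\ge h(0)$ we have $b\ge Cx^2$, and eq.\,\eqref{eq:growth} yields $-H\ge Ce^{\kappa x^2}$ for some $\kappa>0$. On the other hand,
\begin{equation}
-H\le2xh\,|m(x_1)|+x^2h\,m'.
\end{equation}
Since $h=O(x^2)$, the functions $m'$, $m$ and $u$ grow faster than any power. But $\ell(m)$ is bounded for increasing $m$. Eq.\,\eqref{eq:u} then gives $(u/x^4)'=O(x^{-5})$, and therefore $u=O(x^4)$. This contradiction proves I.

In this range of $\eta$ every scaling solution with $w\to\infty$ has $\lambda\to0$. A quartic term in the potential is not available as a parameter that would have to be tuned to zero.

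\section*{Vanishing cosmological constant}

We next drop all assumptions on $\eta$ and ask which stable potentials are compatible with $\lambda\to0$.

\medskip
\noindent\textbf{II.} \emph{Let $\gamma>2/3$ and $K(x)\ge K_0>0$. A regular solution of eqs.\,\eqref{eq:u}, \eqref{eq:w} with $u$ bounded from below has either $u\equiv u_*$ or $\liminf_{x\to\infty}\lambda>0$.}
\medskip

We show that a non-flat potential grows at least like $x^4$, while $w$ grows at most like $x^2$. Set
\begin{equation}
y=u-u_*,\qquad\psi=4y-xy'=\ell(m)-\ell(0).
\end{equation}
The signs of $\psi$ and $m$ are opposite, and $\psi'=3y'-xhm$.

Let $y\ge-y_0$ with $y_0>0$. If $xy'<-4y_0$ at some point, then $\psi>0$ and $y''<0$ there. The inequality then persists and $y\to-\infty$. Hence $xy'\ge-4y_0$ everywhere.

Fix $\epsilon\in(0,|m_p|)$. Wherever $m\le-\epsilon$ we have
\begin{equation}
\psi'\ge-12y_0/x+K_0\epsilon x,
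\end{equation}
which is positive for large $x$. Once $m\le-\epsilon$ at such an $x$, the mass term keeps decreasing. Then $y''\le-K_0\epsilon$ from there on, which contradicts the lower bound on $y$. Thus $m>-\epsilon$ for all large $x$. In this region $\psi$ is bounded and $|\psi|\le d(-\epsilon)|m|$.

The combination $Q=\psi^2+12y^2$ obeys
\begin{equation}
\tfrac12xQ'=x^2h\,|m\psi|-3\psi^2+48y^2\ge4Q
\end{equation}
as soon as $K_0x^2\ge7d(-\epsilon)$. A zero of $Q$ implies $y\equiv0$. Otherwise $Q\ge Cx^8$. Since $\psi$ is bounded and $y\ge-y_0$, it follows that $u\ge Cx^4$ for large $x$.

For the Planck mass we consider $E=2w-xw'$. The following observation will be used twice. Assume that for some $\alpha>1$ and all $x\ge x_1>0$
\begin{equation}
E\le0\quad\Longrightarrow\quad w''\ge\alpha\,w'^2/w .
\label{eq:blow}
\end{equation}
Then $E>0$ for all $x\ge x_1$. Indeed, at a point with $E\le0$ one has $w'>0$ and $E'=w'-xw''\le(1-2\alpha)w'<0$. So $E$ would stay negative. The positive function $w^{1-\alpha}$ would then be concave with negative slope, and would reach zero at finite $x$.

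Since $\gamma>2/3$, we can take $\epsilon$ so small that
\begin{equation}
G_0=\frac{c_M-\bar\ell(-\epsilon)/3}{d(-\epsilon)}>\frac23 .
\end{equation}
For $m>-\epsilon$ and $E\le0$, eq.\,\eqref{eq:w} gives $G\ge G_0$. By eq.\,\eqref{eq:h} the condition \eqref{eq:blow} holds at large $x$ with $\alpha=3G_0-1$. Hence $E>0$, which means that $w/x^2$ decreases. Together with $u\ge Cx^4$ this proves II.

\section*{Unique Planck mass}

Statements I and II both lead to the flat potential. It remains to solve eq.\,\eqref{eq:w} for $m=0$. At large field this equation allows an arbitrary non-minimal coupling $\xi$, defined by $F\to\xi\chi^2$. A continuous family could therefore still arise.

\medskip
\noindent\textbf{III.} \emph{Let $\gamma>2/3$, let $K>0$ be constant and $u\equiv u_*$. Then eq.\,\eqref{eq:w} has exactly two regular solutions,}
\begin{equation}
w=\frac{d(0)\gamma}2,\qquad
w=\frac{d(0)}2\Big(\gamma-\frac13\Big)+\frac{K}6x^2 .
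\label{eq:two}
\end{equation}
\smallskip

Rescaling $x$ and $w$, we may set $K=d(0)=1$. With $c=\gamma-1/3>1/3$ the equation becomes
\begin{equation}
w''=\tfrac13-hz,\qquad z=2w-xw'-c .
\label{eq:z}
\end{equation}
A regular solution is smooth and is fixed by $z(0)=2w(0)-c>-c$. The values $z(0)=1/3$ and $z(0)=0$ give the two solutions \eqref{eq:two}. We exclude all other values.

From $z'=w'-xw''$ and eq.\,\eqref{eq:z} we get $z''=x(hz)'$. Furthermore
\begin{equation}
xh'=3\Big(\frac{w'}w\Big)^2(z+c)-\frac{6w'z'}{w}.
\end{equation}
In terms of $p=w'/x$, with $p(0)=1/3-z(0)$, this yields
\begin{align}
z''&=x\Big(h-\frac{6pz}w\Big)z'+3\Big(\frac{w'}w\Big)^2z(z+c),\label{eq:zz}\\
p'&=-z'/x^2.\label{eq:p}
\end{align}
We read eq.\,\eqref{eq:zz} as a linear equation for $z'$ with $z'(0)=0$. For the values of $z(0)$ under consideration its source does not vanish at small $x>0$.

Let first $z(0)>0$. The source is non-negative as long as $z>0$. Hence $z'>0$ for all $x>0$, and $p$ decreases. If $p$ became negative, $w$ would reach zero. Thus $p$ has a limit $p_\infty\ge0$, and by eq.\,\eqref{eq:p} the function $z'/x^2$ is integrable at infinity. We also have
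\begin{equation}
z'/x=p-\tfrac13+hz\ge z-\tfrac13 .
\end{equation}
Since $z$ increases, integrability requires $z\le1/3$ for all $x$. Moreover $p/w\to0$, because $w\to\infty$ if $p_\infty>0$, and $w\ge w(0)$ if $p_\infty=0$. The coefficient of $z'$ in eq.\,\eqref{eq:zz} is therefore positive at large $x$. Then $z'$ increases and $z$ is unbounded, which is a contradiction.

Let now $-c<z(0)<0$, so that $p(0)>1/3$. As long as $-c<z<0$ the source is negative, $z'<0$, and $p$ increases. The coefficient of $z'$ is positive, so that $z''<0$. Hence $z$ reaches $-c$ at a finite $x_1$, where $E=z+c=0$. For $E\le0$, eq.\,\eqref{eq:z} gives $w''\ge3c\,w'^2/w$. This is condition \eqref{eq:blow} with $\alpha=3c>1$, which forbids $E(x_1)=0$. This proves III.

We can now state the central result. \emph{For a constant kinetial, $\gamma>2/3$ and $u_*\ne0$, the scaling equations \eqref{eq:u}, \eqref{eq:w} have exactly one regular solution whose potential is bounded from below and whose cosmological constant vanishes for $\chi\to\infty$.} This follows from II and III, since the constant solution has $\lambda\ne0$. For the values \eqref{eq:litim} and $K=1$ it is the non-minimally coupled solution of ref.\,\cite{PV},
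\begin{equation}
U=\frac{3k^4}{128\pi^2},\qquad F=\frac{37k^2}{384\pi^2}+\frac{\chi^2}3 .
\end{equation}

The ratio $\xi/K=1/3$ is the same for all cutoffs and all free massless matter with $\gamma>2/3$. In the units of eq.\,\eqref{eq:z} the anomalous dimension of this solution is
\begin{equation}
\eta=\frac{4cx^2}{(c+x^2)(3c+x^2)}\in[0,1).
\end{equation}
Statements I and III therefore give a second classification, with no condition on the potential. For a constant kinetial and $0\le\eta\le\eta_0<2$, the two solutions \eqref{eq:two} are the only regular ones.

\section*{Linear parametrization}

The candidates used in refs.\,\cite{FSI,ESPA} are based on the linear parametrization, for which the graviton loop depends on $v=u/w<1$. We take the flow equations of Wetterich and Yamada, eqs.\,(5) and (6) of ref.\,\cite{WY}, with the scalar loop from their eq.\,(38). They have $K=1$ and neglect the mixing with the metric. In our units the scaling equations read
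\begin{align}
4u-xu'&=\mathcal N_U+\frac{a_1}{1-v}+n-1,\label{eq:WYu}\\
2w-xw'&=\frac{\mathcal N_M+1-n}3+\frac{a_2}{1-v}-n^2w'',\label{eq:WYw}
\end{align}
with $n=1/(1+u'')>0$, $a_1=20/3$ and $a_2=25/2$. For $N_S$ scalars including $\chi$, $N_F$ Weyl fermions and $N_V$ gauge bosons,
\begin{align}
\mathcal N_U&=N_S-2N_F+2N_V-8/3,\nonumber\\
\mathcal N_M&=-N_S-N_F+4N_V+43/6 .
\end{align}

We use $\rho=x^2/2$ and denote derivatives with respect to $\rho$ by dots. At large field the candidates are defined by expansions
\begin{equation}
u=u_\infty+\frac{u_1}\rho+O(\rho^{-2}),\qquad w=\xi\rho+O(1),
\label{eq:IR}
\end{equation}
which may be differentiated term by term. Inserting them in eq.\,\eqref{eq:WYu} gives $u_\infty=(\mathcal N_U+a_1)/4$ and $u_1=a_1u_\infty/(6\xi)$.

\medskip
\noindent\textbf{IV.} \emph{Let $u_\infty>0$, and let $\omega=1/w>0$ be a smooth, non-increasing and convex function of $\rho\ge0$. Then for no $\xi>0$ does eq.\,\eqref{eq:WYu} have a regular solution of the form \eqref{eq:IR}.}
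\medskip

The condition on the Newton coupling $\omega$ reads $\dot w\ge0$ and $w\ddot w\le2\dot w^2$. It includes the linear function $w=w_0+\xi\rho$ studied in ref.\,\cite{ESPA}. The condition $u_\infty>0$ holds, for example, for the metric with a single scalar.

Suppose that a regular solution exists. By eq.\,\eqref{eq:WYu} it is a smooth even function of $x$, and hence a smooth function of $\rho\ge0$. We have $m=u''=\dot u+2\rho\ddot u$. Two derivatives of eq.\,\eqref{eq:WYu} give an equation for $\tau=\p_\rho^3u$,
\begin{gather}
n^2(5\tau+2\rho\dot\tau)-2\rho\tau=J,\label{eq:tau}\\
J=\frac{a_1\ddot v}{(1-v)^2}+\frac{2a_1\dot v^2}{(1-v)^3}+2n^3\dot m^2.\nonumber
\end{gather}
Since $u_1>0$, we have $\tau<0$ for large $\rho$. Let $(\rho_0,\infty)$ be the largest interval on which this holds. Integrating inward from infinity gives $\ddot u>0$, $\dot u<0$ and $u>0$ for $\rho\ge\rho_0$. Therefore
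\begin{equation}
\ddot v=\omega\ddot u+2\dot\omega\dot u+\ddot\omega u>0,
\end{equation}
and $J(\rho_0)>0$. If $\rho_0>0$, then $\tau(\rho_0)=0$ and eq.\,\eqref{eq:tau} gives $\dot\tau(\rho_0)>0$. If $\rho_0=0$, it gives $\tau(0)>0$. In both cases $\tau$ is positive just above $\rho_0$. This contradiction proves IV.

A solution of this type, integrated inward from large field, either meets a singularity or arrives at $\chi=0$ with a kink.

\section*{Arbitrary coupling functions}

The last statement needs no sign for the potential and applies to a general class of truncations. Let $g(x)$ be a vector of finitely many coupling functions with scaling equation
\begin{equation}
\Delta\,xg'=\Phi(g,g',g'').
\label{eq:gen}
\end{equation}
The constant $\Delta>0$ is the scaling dimension of the scalar field. The kernel $\Phi$ is smooth and even in $g'$. At a constant solution $g_*$ we define the matrices
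\begin{equation}
T=\frac{\p\Phi}{\p g},\qquad D=\frac{\p\Phi}{\p g''}.
\end{equation}
The eigenvalues of $T$ are the critical exponents of the field-independent couplings. The matrix $D$ comes from the scalar loop.

\medskip
\noindent\textbf{V.} \emph{Let all eigenvalues of $D$ have positive real part, and let none of $2\Delta,4\Delta,6\Delta,\dots$ be an eigenvalue of $T$. For every sufficiently small $r>0$ there is an $\epsilon>0$ with the following property. Let $g$ be an even solution with $|g(0)-g_*|\le\epsilon$, and let $X\le\infty$ be the first point where $|g-g_*|=r$. If $|g'|+|g''|\le\epsilon$ on $[0,X)$, then $g$ is constant.}
\medskip

For a single linear equation this is the known quantization of eigenperturbations\,\cite{Morris}. The same exceptional exponents occur in ref.\,\cite{Fermi}. Linearization alone is not sufficient here, because a slowly varying solution may move a finite distance away from $g_*$.

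Since $D$ is invertible, $g$ is smooth on $[0,X)$. Its derivative $f=g'$ obeys
\begin{equation}
D(x)f''=\big(\Delta x-S(x)\big)f'+\big(\Delta-T(x)\big)f.
\label{eq:f}
\end{equation}
Here $T(x)$, $S(x)$ and $D(x)$ are the derivatives of $\Phi$ with respect to its three arguments along the solution. For small $r$ and $\epsilon$ they are close to $T$, $0$ and $D$.

By the assumption on its spectrum, there is a scalar product for which $D^{-1}$ has a positive definite symmetric part. The same then holds for $D$. In this norm eq.\,\eqref{eq:f} implies
\begin{equation}
|f'|'\ge2\mu x|f'|-\mu L|f|
\label{eq:ineq}
\end{equation}
for $x_1\le x<X$ and $f'\ne0$. The positive constants $\mu$, $L$ and $x_1$ do not depend on the solution or on $\epsilon$, and we take $\mu x_1^2\ge L$.

In the region $x|f'|>L|f|$ we obtain
\begin{equation}
|f'|'\ge\mu x|f'|\ge\mu L|f| .
\label{eq:cone}
\end{equation}
A solution cannot leave this region, since $x|f'|-L|f|$ increases there at least at the rate $(1+\mu x^2-L)|f'|$. Suppose that it lies in the region at a point $x_2\ge x_1$ with $|g-g_*|\le r/2$. Eq.\,\eqref{eq:cone} bounds the further displacement of $g$ by $\int_{x_2}^X|f|\le\epsilon/(\mu L)$. For small $\epsilon$ this is less than $r/2$, so that $X=\infty$. But then $|f'|$ grows at least like $e^{\mu x^2/2}$, which contradicts $|f'|\le\epsilon$. We conclude that
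\begin{equation}
x|f'|\le L|f|,\qquad|f(x)|\le|f(x_1)|\,(x/x_1)^L,
\label{eq:poly}
\end{equation}
for $x\ge x_1$, as long as $|g-g_*|\le r/2$.

Assume now that V is false. Then there is a sequence of non-constant solutions with $\epsilon\to0$. Since $|g-g_*|\le\epsilon(1+x)$, the bounds \eqref{eq:poly} hold on intervals that exhaust $[x_1,\infty)$. The coefficients in eq.\,\eqref{eq:f} converge uniformly on bounded intervals. We normalize $f$ such that the maximum of $|f|+|f'|$ on $[0,x_1]$ is one. By the Arzel\`a--Ascoli theorem a subsequence converges, together with its derivative, to a non-zero odd function $f_0$. This limit obeys eq.\,\eqref{eq:poly}, and its $j$-th derivative $f_j$ solves
\begin{equation}
Df_j''=\Delta\,xf_j'+\big((j+1)\Delta-T\big)f_j .
\label{eq:fj}
\end{equation}

By induction every $f_j$ is polynomially bounded. Eq.\,\eqref{eq:fj} implies an inequality of the form \eqref{eq:ineq}, with a constant $L_j$. Since Gaussian growth is excluded, $x|f_{j+1}|\le L_j|f_j|$ at large $x$. Hence $f_j=O(|x|^{L-j})$. For large $j$ we can multiply eq.\,\eqref{eq:fj} by $f_j$ and integrate over the real line,
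\begin{equation}
-\int\langle f_j',Df_j'\rangle=\int\big\langle f_j,\big((j+\tfrac12)\Delta-T\big)f_j\big\rangle .
\end{equation}
The left side is not positive. For large $j$ the right side is positive unless $f_j=0$. Thus $f_0$ is an odd polynomial. If its degree is $2i-1$, eq.\,\eqref{eq:fj} with $j=0$ shows that its leading coefficient is an eigenvector of $T$ with eigenvalue $2i\Delta$. This was excluded, which proves V.

We apply this to eqs.\,\eqref{eq:WYu}, \eqref{eq:WYw}, with $g=(u,w)$ and $\Delta=1$. At a constant solution with $w>0$ and $v<1$,
\begin{equation}
D=\begin{pmatrix}1&0\\-\frac13&1\end{pmatrix},\quad
T=\begin{pmatrix}4-sa_1&sa_1v\\-sa_2&2+sa_2v\end{pmatrix},
\end{equation}
where $s=w^{-1}(1-v)^{-2}>0$. The characteristic polynomial of $T$ is
\begin{equation}
(\theta-4)(\theta-2)+s\big[a_1(\theta-2)-a_2v(\theta-4)\big].
\end{equation}
It equals $2sa_2v$ at $\theta=2$. It is positive for all $\theta\ge4$ if $v\le a_1/a_2=8/15$. Statement V therefore applies whenever $v\ne0$ and $v\le8/15$.

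A constant solution obeys
\begin{equation}
v=\frac{(1-v)\,\mathcal N_U+a_1}{\tfrac23(1-v)\,\mathcal N_M+2a_2}.
\end{equation}
For $\mathcal N_U\le0\le\mathcal N_M$ this gives $v\le4/15$, and $v=0$ requires $\mathcal N_U=-20/3$. The conditions are met by the metric with one scalar, for which $(\mathcal N_U,\mathcal N_M)=(-5/3,37/6)$. They are also met by the particle content of the standard model with an additional singlet, $(-191/3,31/6)$.

In these models no family of non-constant regular solutions approaches the constant one with $g'$ and $g''$ tending uniformly to zero on $[0,X)$. This excludes families whose crossover merely moves to larger fields as $\xi\to0$, which is the behavior proposed in ref.\,\cite{ESPA}.

\section*{Discussion}

Ref.\,\cite{FSI} observes that fundamental scale invariance leaves no free parameter if the scaling solution is unique. We have established this uniqueness for a coupled scalar--gravity system. Among all regular solutions of eqs.\,\eqref{eq:u}, \eqref{eq:w} with a constant kinetial, exactly one has a stable potential and an asymptotically vanishing cosmological constant. The solution itself is due to Percacci and Vacca. The new result is that there is no other, of any shape or amplitude. For $0\le\eta\le\eta_0<2$ we have also derived the flatness of the potential, for a general kinetial, from the scaling equation alone.

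The scalar loop is responsible for these restrictions. Without it the scaling equations are of first order, and their integration constants reproduce the relevant parameters of the ordinary flow. With it they acquire rapidly growing modes. Avoiding these modes while keeping a vanishing slope at $\chi=0$ fixes the constants. The effect persists when the loop is numerically small, as statement V shows.

The two parametrizations agree on the absence of continuous families in the classes we have covered. They do not agree on existence. The exponential parametrization has one solution of the desired type, while IV and V remove candidates for the linear one. Isolated solutions outside the assumptions of IV and V remain possible.

All statements concern truncated flows, and several questions are left open. We have not solved the scaling equation for the kinetial, and III requires it to be constant. Solutions with a quartic potential are not excluded if $\eta$ leaves the range of statement I. In I--III we have omitted scale derivatives of the field-dependent prefactors of the cutoff, as well as matter with field-dependent masses. Both add sources to eq.\,\eqref{eq:u}. We have also not checked whether the kernels of ref.\,\cite{MWY} satisfy our assumptions. For that system our results suggest a direct test: the slopes $\p_\chi U$, $\p_\chi F$ and $\p_\chi K$ of the solutions integrated from large field must vanish together at $\chi=0$.

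\end{document}
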